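# Selling Two Objects with Short Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal mechanism for selling two objects to one buyer may offer infinitely many lotteries. We determine how many menu entries are needed to come within $\varepsilon$ of the optimal revenue when the distribution of values satisfies the hazard condition of McAfee and McMillan (1988).

We show that (a) the worst-case number of entries is of order $\varepsilon^{-1/2}$, where the previous upper bound was $O(\varepsilon^{-2})$, and (b) for any fixed Lipschitz density $O(\varepsilon^{-1/4})$ entries suffice, a rate that cannot be improved. With i.i.d. values, the worst case is $\varepsilon^{-1/4}$ up to a logarithmic factor.

The argument also shows that the lower bound of Gonczarowski (2018) for Beta(1,2) values is tight.

JEL Classification number: D82

Keywords: menu size, revenue maximization, multidimensional mechanism design

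## 1 Introduction

A seller offers two objects to a buyer whose values are additive, privately known, and in $[0,1]$. Any selling mechanism is a menu of lotteries and prices. An optimal menu may be infinite, even when values are i.i.d. with a linear density. We ask how long a menu must be if the seller is willing to lose $\varepsilon$ in expected revenue.

Hart and Nisan (2019) raised this question and showed that $O(\varepsilon^{-4})$ entries always suffice. Gonczarowski (2018) reduced the bound to $O(\varepsilon^{-2})$ under the McAfee–McMillan hazard condition, the standard regularity assumption in multidimensional screening. He also proved that $\Omega(\varepsilon^{-1/4})$ entries are needed for i.i.d. Beta(1,2) values, which violate the condition. He left the exact exponent open, for correlated and for i.i.d. values.

We find these exponents under the hazard condition. The worst case over all densities that satisfy it is $\Theta(\varepsilon^{-1/2})$. For a fixed Lipschitz density, $O(\varepsilon^{-1/4})$ entries are enough, and there is an i.i.d. example that needs this many. The worst case over i.i.d. densities is at most a logarithmic factor larger. Our bound for a fixed density also covers Beta(1,2) values, so the rate in that example is exactly $\varepsilon^{-1/4}$.

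The proofs rest on the following observation. Under the hazard condition, the seller may use a mechanism that is determined by two convex functions of one variable, the buyer's payoffs on the upper edges of the type space. Each of these is the *expectation* of a random convex function that has $O(N)$ linear pieces and stays within $O(N^{-2})$ of it. We round the mechanism in this unbiased way. The errors cancel, except near the curves on which the buyer switches from one kind of entry to another. For a fixed density the remaining loss is $O(N^{-4})$. A density may jump across these curves, and in that case suitable discounts keep the loss at $O(N^{-2})$.

**Related Literature:** Daskalakis, Deckelbaum, and Tzamos (2017) and Giannakopoulos and Koutsoupias (2018) solve two-object examples with infinite optimal menus. Tang and Wang (2017) give conditions under which a few entries are exactly optimal. Lahr, Niemeyer, and Pycia (2026) show that perturbing the distribution can destroy the optimality of a finite menu. Babaioff, Gonczarowski, and Nisan (2022) study menu size as the number of objects grows.

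Our reduction to the upper edges is due to Pavlov (2011), and it also underlies the conditional bound of Gonczarowski (2018). Bikhchandani and Mishra (2022) use a similar reduction for identical objects. We borrow their term *line mechanism* and, in one example, their function $\Phi$. Integration along rays follows Armstrong (1996). Scaling down prices to guard against rounding errors is a familiar device (see Madarász and Prat (2017) and Hart and Nisan (2019)).

In one-dimensional nonlinear pricing, Wilson (1993) finds a loss of order $N^{-2}$ from $N$-part tariffs. Saxena, Schvartzman, and Weinberg (2018) use polygonal approximation to bound menu size in a model with deadlines. To our knowledge, unbiased rounding has not been used in this literature.

Section 2 describes the model and Section 3 the rounding procedure. Section 4 treats a fixed distribution, and Section 5 the worst case. Section 6 lists what remains open. Proofs are collected in the Appendix.

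## 2 The Model

### 2.1 Menus and Revenue

The buyer's type is $v=(x,y)\in D=[0,1]^2$. It has a density $f$, which we assume is Lipschitz on $D$.

A *menu* is a set of entries $(q_1,q_2,t)\in[0,1]^2\times\mathbb R$ that includes the null entry $(0,0,0)$. Its *size* is the number of other entries. The buyer's payoff is $u(v)=\sup\,(q_1x+q_2y-t)$. The payoff functions are exactly the nonnegative convex functions with partial derivatives in $[0,1]$ (Rochet (1987)), and we call any such $u$ a *mechanism*. Its expected revenue is
$$\mathrm{Rev}(u)=\int_D\big[v\cdot\nabla u(v)-u(v)\big]f(v)\,dv .$$
Let $\mathrm{Opt}(f)=\sup_u\mathrm{Rev}(u)$. Let $N(f,\varepsilon)$ be the smallest size of a menu with revenue at least $\mathrm{Opt}(f)-\varepsilon$. Put
$$m(v)=3f(v)+v\cdot\nabla f(v).$$

*The density $f$ satisfies* **Condition MM** *if $m\ge0$ almost everywhere.*

Let $Z=\{v\in D:\max(x,y)=1\}$ be the union of the two upper edges. For $z\in Z$ and $S>1$, define
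$$R(u;z,S)=\frac{u(z)-S\,u(z/S)}{S-1}.$$
This is the average payment of type $z/s$ when $s$ is uniform on $[1,S]$. In particular, $R\le 2$ for every mechanism. Part (i) of the next lemma is the formula of McAfee and McMillan (1988).

**Lemma 1.** *(i) For every mechanism $u$,*
$$\mathrm{Rev}(u)=\int_Z u f\,dz-\int_D u\,m\,dv. \tag{1}$$
*(ii) If $f$ satisfies Condition MM, then there is a probability measure $\nu$ on $Z\times(1,\infty)$ such that, for every $u$,*
$$\mathrm{Rev}(u)=\int R(u;z,S)\,d\nu(z,S). \tag{2}$$
*Conversely, every smooth probability density $\nu$ with compact support in $\{(1,y):0<y<1\}\times(1,\infty)$ arises from some $f$ that satisfies Condition MM.*

### 2.2 Line Mechanisms

Let $b_1,b_2$ be nonnegative convex functions on $[0,1]$, with slopes in $[0,1]$ and $b_1(1)=b_2(1)$.

**Definition 1.** The **line mechanism** generated by $(b_1,b_2)$ is $u=\max\{0,A,B\}$, where
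$$A(v)=x-1+b_1(y),\qquad B(v)=y-1+b_2(x).$$

Its payoffs on the upper edges are $u(1,y)=b_1(y)$ and $u(x,1)=b_2(x)$. If $b_1$ and $b_2$ are piecewise linear, then each piece supplies one menu entry. A menu in which every non-null entry has $q_1=1$ or $q_2=1$ gives a line mechanism.

**Lemma 2** (Pavlov (2011)). *Suppose that $f$ satisfies Condition MM. For any mechanism $u$, the line mechanism generated by $u(1,\cdot)$ and $u(\cdot,1)$ earns at least $\mathrm{Rev}(u)$.*

It is convenient to measure payoffs relative to the bundle. Let $P=2-b_1(1)$ and
$$\gamma_i(r)=b_i(r)-(r+1-P).$$
Each $\gamma_i$ is convex and nonincreasing, takes values in $[0,1]$, and has $\gamma_i(1)=0$. Moreover,
$$A=x+y-P+\gamma_1(y),\qquad B=x+y-P+\gamma_2(x). \tag{3}$$

## 3 Rounding a Line Mechanism

Replacing $b_i$ by its chords or by its tangents gives an error of one sign, which can affect revenue to first order. The next lemma gives an error with mean zero.

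**Lemma 3.** *Let $b$ be convex on $[0,1]$ with slopes in $[0,1]$. Let $Y,\Theta\subset[0,1]$ be finite sets that contain $0$ and $1$. Then $[0,1]$ can be divided into at most $|Y|+|\Theta|$ intervals, called cells, and there is a random convex function $\tilde b$ with slopes in $[0,1]$, such that:*

1. *each cell lies between consecutive points of $Y$, and inside it $b'$ lies between consecutive points $\theta_0<\theta_1$ of $\Theta$;*
2. *$\tilde b$ has at most three linear pieces on each cell and equals $b$ at the ends of each cell;*
3. *$\mathrm E\,\tilde b(r)=b(r)$ for all $r$;*
4. *$|\tilde b-b|\le(\theta_1-\theta_0)\Delta$ on a cell of length $\Delta$.*

By (3), $A$ and $B$ meet where $\gamma_1(y)=\gamma_2(x)$. When this common value is small they may meet at a shallow angle, so we need smaller errors there. This can be arranged without raising the order of the number of pieces.

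**Lemma 4.** *Let $K\ge 7$ be an integer and let $\delta=43/K^2$. For any line mechanism, the roundings $\tilde b_1,\tilde b_2$ of Lemma 3 can be chosen to have at most $15K$ pieces each and to satisfy*
$$|\tilde b_i(r)-b_i(r)|\le e_i(r):=\delta\max\big\{\sqrt{\gamma_i(r)},\,\delta\big\},\qquad\forall r. \tag{4}$$

Note that $e_i\le\delta<1$. The pair $(\tilde b_1,\tilde b_2)$ generates a line mechanism with the same $P$. We mark the corresponding quantities with a tilde.

## 4 A Fixed Distribution

Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.** *Suppose that $f$ satisfies Condition MM or, more generally, that the supremum of revenue over line mechanisms is $\mathrm{Opt}(f)$. Let $M=\operatorname{ess\,sup}m$. Then*
$$N(f,\varepsilon)\le C\,(M/\varepsilon)^{1/4},\qquad\forall\,\varepsilon\in(0,1].$$

The reason is that revenue is linear in $u$. Rounding therefore costs nothing, in expectation, at types for which it cannot change which of $0$, $A$, $B$ is largest. The remaining types lie in thin strips. The loss there is the size of the error times the width of the strip, which is $O(\delta^2)$.

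The exponent in Theorem 1 is the best possible.

**Proposition 1.** *Let the values be i.i.d. with density $\frac23(2-x)$. Then Condition MM holds, and $N(f,\varepsilon)\ge c\,\varepsilon^{-1/4}$ for all small $\varepsilon$.*

**Example 1** (Beta Distribution). Let the values be i.i.d. Beta(1,2), so that $f=4(1-x)(1-y)$. Condition MM fails. However, Daskalakis, Deckelbaum, and Tzamos (2017) find an optimal mechanism in which each type either takes the null entry or receives some object with probability one. This is a line mechanism, so Theorem 1 applies with $M=12$. Gonczarowski (2018, Theorem 2) proves that $N(f,\varepsilon)=\Omega(\varepsilon^{-1/4})$ for this density. Hence $N(f,\varepsilon)=\Theta(\varepsilon^{-1/4})$. $\square$

## 5 The Worst Case

### 5.1 Correlated Values

Condition MM puts no bound on $M$, so Theorem 1 is not uniform in $f$. The following is our main result.

**Theorem 2.** *For all small $\varepsilon$,*
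$$c\,\varepsilon^{-1/2}\ \le\ \sup_f N(f,\varepsilon)\ \le\ C\,\varepsilon^{-1/2},$$
*where the supremum is over all densities that satisfy Condition MM.*

For the lower bound, we let the density rise sharply across a parabola. A mechanism whose exclusion boundary misses the parabola then loses revenue in proportion to the distance.

For the upper bound, (2) reduces the problem to a single ray. We round as in Lemma 4 and then make three changes to the menu.

- **Step 1.** Reduce the prices of all non-null entries by a constant. This offsets the errors at the exclusion boundary.
- **Step 2.** Offer the bundle at a further random discount. This offsets the errors where $A$ meets $B$, on rays along which both $\gamma_i$ fall quickly.
- **Step 3.** Scale down all prices. This offsets those errors on the other rays.

**Remark 1:** The upper bound uses only (2), which holds whenever $r^3f(rz)$ is nondecreasing in $r$ for each $z\in Z$. Thus it does not require $f$ to be Lipschitz.

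### 5.2 I.I.D. Values

A product density cannot jump across a strictly convex curve. For i.i.d. values, this restores the exponent of Theorem 1.

**Theorem 3.** *For all small $\varepsilon$,*
$$c\,\varepsilon^{-1/4}\ \le\ \sup_f N(f,\varepsilon)\ \le\ C\,\varepsilon^{-1/4}\log(1/\varepsilon),$$
*where the supremum is over all densities $f(x,y)=g(x)g(y)$ that satisfy Condition MM.*

## 6 Discussion

We have not addressed the worst case without Condition MM. Under the condition, two smaller gaps remain. We do not know whether the logarithm in Theorem 3 is needed. For independent values that are not identically distributed, Theorem 1 covers each fixed density, but we only place the worst-case exponent between $1/4$ and $1/2$.

With three or more objects, the reduction to the upper faces of the type space still applies. The payoffs on those faces are functions of several variables, however, and the proof of Lemma 3 is one-dimensional.

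## A Appendix

For a function $\varphi$ and $z\in Z$, write $\varphi_z(s)=s\,\varphi(z/s)$. If $\varphi$ is convex, then so is $\varphi_z$. Also, $R(\varphi;z,S)=[\varphi_z(1)-\varphi_z(S)]/(S-1)$.

### A.1 Proofs of Section 2

**Proof of Lemma 1:** Write $v=z/s$ with $z\in Z$ and $s\ge1$. The density of $(z,s)$ is $p(z,s)=s^{-3}f(z/s)$, and $-\partial_sp=s^{-4}m(z/s)$. The payment of type $z/s$ is $-u_z'(s)$ almost everywhere. Substituting $p(z,s)=-\int_s^\infty\partial_sp(z,S)\,dS$ and changing the order of integration,
$$\mathrm{Rev}(u)=\int_Z\int_1^\infty\big[u_z(1)-u_z(S)\big]\big(-\partial_sp(z,S)\big)\,dS\,dz .$$
The two terms in brackets give the two terms of (1). Under Condition MM, $d\nu=-(S-1)\,\partial_sp\,dS\,dz$ is nonnegative, and its total mass is $\iint p=1$. This gives (2).

For the converse, put $p(z,s)=\int_s^\infty\frac{\nu(z,S)}{S-1}\,dS$ and $f(z/s)=s^3p(z,s)$. This density is smooth, since it vanishes near the origin and the diagonal. It satisfies Condition MM because $p$ is nonincreasing in $s$. $\blacksquare$

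**Proof of Lemma 2:** The partial derivatives of $u$ are at most 1. Hence $u\ge\max\{0,A,B\}$, with equality on $Z$. Apply (2). $\blacksquare$

### A.2 Proofs of Section 3

**Proof of Lemma 3:** Cut $[0,1]$ at the points of $Y$. For each $\theta\in\Theta$, also cut at a point that has $b'\le\theta$ on its left and $b'\ge\theta$ on its right. This gives property 1.

On a cell $[\alpha,\beta]$, write
$$b(r)=b(\alpha)+b'(\alpha+)(r-\alpha)+\big[b'(\beta-)-b'(\alpha+)\big]\int(r-p)_+\,d\pi(p),$$
where $\pi$ is a probability measure on $(\alpha,\beta)$. Let $\bar p$ be its mean.

We use the classical fact that $\pi$ is a mixture of distributions that have mean $\bar p$ and at most two atoms (see the treatment of Skorokhod embedding in Kallenberg (2002)). This is trivial if $\pi$ is a point mass. Otherwise, draw $p<\bar p\le p'$ with probability proportional to $(p'-p)\,d\pi(p)\,d\pi(p')$, and let $\tilde\pi$ be the distribution on $\{p,p'\}$ with mean $\bar p$. The identity $\int(p-\bar p)_+d\pi=\int(\bar p-p)_+d\pi$ gives $\mathrm E\,\tilde\pi=\pi$.

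Define $\tilde b$ on the cell by replacing $\pi$ with $\tilde\pi$. Then $\tilde b$ has at most three pieces, and $\mathrm E\,\tilde b=b$. Its values and one-sided slopes at $\alpha$ and $\beta$ are those of $b$, so the pieces from all cells join into a convex function. Finally, $\tilde b-b$ vanishes at $\alpha$, and its slope on the cell is at most $\theta_1-\theta_0$ in absolute value. $\blacksquare$

**Proof of Lemma 4:** Drop the subscript. Let $\Theta=\{1-(j/K)^3:0\le j\le K\}$. Let $Y$ consist of the points $j/K$, $0\le j\le K$, and the solutions of $\gamma(r)=(k/K)^4$, $1\le k\le K$. Each equation has at most one solution. There are at most $5K$ cells, and so at most $15K$ pieces.

On a given cell there are $j,k\ge0$ such that
$$\sigma:=(j/K)^3\le-\gamma'\le\big((j+1)/K\big)^3,\qquad \gamma_0:=(k/K)^4\le\gamma\le\big((k+1)/K\big)^4 .$$
If $j=0$, the error is at most $K^{-3}\cdot K^{-1}\le\delta^2$. If $k=0$, both $\gamma$ and $\tilde\gamma$ lie in $[0,K^{-4}]$ on the cell, and the same bound holds.

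Otherwise $\theta_1-\theta_0\le7\sigma^{2/3}/K$, and $\gamma$ falls by at most $15\gamma_0^{3/4}/K$ across the cell. Hence
$$\Delta\le\frac1K\min\Big\{1,\frac{15\gamma_0^{3/4}}{\sigma}\Big\}\le\frac{15^{2/3}\gamma_0^{1/2}}{K\sigma^{2/3}} .$$
As $7\cdot15^{2/3}<43$, the error is at most $\delta\sqrt{\gamma_0}$. $\blacksquare$

### A.3 Proofs of Section 4

**Proof of Theorem 1:** Let $u$ be a line mechanism with revenue at least $\mathrm{Opt}(f)-\varepsilon/2$. Let $\tilde u$ be its rounding from Lemma 4, which has size at most $30K$. We have $\mathrm E\tilde u=u$ on $Z$, and $\mathrm E\tilde u\ge u$ on $D$ by Jensen's inequality. By (1),
$$\mathrm{Rev}(u)-\mathrm E\,\mathrm{Rev}(\tilde u)=\int_D(\mathrm E\tilde u-u)\,m\ \le\ M\int_D(\mathrm E\tilde u-u). \tag{5}$$

Write $e_1=e_1(y)$ and $e_2=e_2(x)$. We claim that
$$\mathrm E\tilde u-u\le(e_1-|A|)_++(e_2-|B|)_++(e_1+e_2-|A-B|)_+ . \tag{6}$$
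If $u=0$, then $\tilde u\le(A+e_1)_++(B+e_2)_+$, which gives (6). If $u=A$, then
$$\tilde u-\tilde A=\max\{0,-\tilde A,\tilde B-\tilde A\}\le(e_1-A)_++(e_1+e_2-(A-B))_+ ,$$
and $\mathrm E\tilde A=A$. The case $u=B$ is symmetric.

As $\partial A/\partial x=\partial B/\partial y=1$, each of the first two terms of (6) has integral at most $\delta^2$.

For the third term, consider the region $\gamma_1(y)\ge\gamma_2(x)$, where $e_1\ge e_2$. Fix $y$ and put $h=\gamma_1(y)$. The term is at most $(2e_1-h+\gamma_2(x))_+$.

- If $h\le16\delta^2$, this is at most $8\delta^2$.
- If $h>16\delta^2$, it vanishes unless $\gamma_2(x)\ge h-2\delta\sqrt h\ge h/2$. Convexity and $\gamma_2(1)=0$ then give $|\gamma_2'(x)|\ge\gamma_2(x)\ge h/2$. Changing variable to $\gamma_2(x)$, the integral over $x$ is at most $\frac2h\cdot\frac{(2e_1)^2}{2}=4\delta^2$.

The other region is symmetric. Thus (5) is at most $18M\delta^2$, and some realization of $\tilde u$ loses no more than this. Taking $u=1$ in (1) shows that $M\ge1$. Hence $K$ of order $(M/\varepsilon)^{1/4}$ suffices. $\blacksquare$

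Both lower bounds use the following lemma, a version of a proposition in Gonczarowski (2018).

**Lemma 5.** *Suppose that $(b^*)''\ge\kappa>0$ on an interval of length $\ell$, and that $b$ has at most $n$ linear pieces there. Then $|b-b^*|\ge\kappa\ell^2/(64n^2)$ on a set of measure at least $\ell/2$.*

**Proof:** On each piece, $b^*-b$ has second derivative at least $\kappa$, so it has at most two intervals of monotonicity. Over a stretch of length $L$ within one of them it changes by at least $\kappa L^2/2$. Hence $\{|b-b^*|\le h\}$ has measure at most $4n\sqrt{h/\kappa}$. Take $h=\kappa\ell^2/(64n^2)$. $\blacksquare$

**Proof of Proposition 1:** The optimal mechanism has the form found by Giannakopoulos and Koutsoupias (2018). We derive it directly, because we need a bound on the loss from departing from it.

Let $g(x)=\frac23(2-x)$ and $\bar G(x)=\int_x^1g$. Then
$$m=f\cdot\Big(3-\frac{x}{2-x}-\frac{y}{2-y}\Big)\ge\frac49 ,$$
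so Condition MM holds. For $r\ge0$, define
$$\Psi(r,y)=r f(1,y)-\int_y^1(x-1+r)_+\,m(x,y)\,dx,\qquad J(b)=\int_0^1\Psi(b(y),y)\,dy .$$
Let $u$ be any mechanism, with edge payoffs $b_1,b_2$. Use $u\ge A_+$ below the diagonal and $u\ge B_+$ above it. Then (1) gives $\mathrm{Rev}(u)\le J(b_1)+J(b_2)$, with equality for line mechanisms that have $b_1=b_2$.

The function $\Psi(\cdot,y)$ is concave, and its second derivative is at most $-4/9$ on $(0,1-y)$. Its derivative is $\Phi(\max\{1-r,y\},y)$, where
$$\Phi(x,y)=f(1,y)-\int_x^1m(t,y)\,dt=g(y)\,\bar G(x)\Big[\frac1{1-x}+\frac3{3-x}+\frac2{2-y}-5\Big].$$
The bracket is increasing in $x$ and in $y$. Thus $\Phi(y,y)$ changes sign once, from negative to positive, at some $y_0\in(0,2/3)$.

Define $\beta(y)\in(0,1)$ on $[0,y_0]$ by $\Phi(1-\beta(y),y)=0$, that is,
$$\frac1\beta+\frac3{\beta+2}=5-\frac2{2-y}.$$
The left side is convex in $\beta$, with slope below $-4/3$. The right side has a negative second derivative and slope in $(-9/8,0)$. Hence $0<\beta'<1$ and $\beta''>0$.

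For $a\in[0,y_0]$, let $b^a$ equal $\beta$ on $[0,a]$ and have slope 1 on $[a,1]$. Put
$$\omega^a(y)=\Phi\big(\max\{1-b^a(y),y\},y\big),\qquad I(a)=\int_0^1\omega^a .$$
Then $\omega^a$ is zero on $[0,a]$, negative on $(a,y_0)$, and positive on $(y_0,1)$. In particular, $I(y_0)>0$.

The function $b^0$ corresponds to selling only the bundle, at the price $P=(3-\sqrt3)/2\in(0.6,2/3)$. So $-2I(0)$ is the derivative of the bundle revenue at $P$. We have $f\le16/9$ everywhere and $f\le4/3$ on the line $x+y=P$. The derivative is therefore at least $1-(\frac89+\frac43)P^2>0$, and $I(0)<0$. By continuity, $I(a)=0$ for some $a\in(0,y_0)$. Fix this $a$, and write $b^*=b^a$ and $\omega=\omega^a$.

Let $b$ be any edge payoff and let $\varphi=b-b^*$. On $[a,1]$ we have $\varphi'\le0$, and the sign pattern of $\omega$ gives $\int_y^1\omega\ge0$. Integration by parts yields $\int_0^1\omega\varphi\le0$. Let $d=\min_{[0,a]}\min\{\beta(y),\,1-y-\beta(y)\}>0$. The concavity of $\Psi$ now gives
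$$J(b)\le J(b^*)-\frac29\int_0^a\min\{|\varphi|,d\}^2\,dy .$$
The edge payoffs of a menu of size $N$ have at most $N+1$ pieces. By Lemma 5, such a menu loses at least $c\,(N+1)^{-4}$. $\blacksquare$

### A.4 Proofs of Section 5.1

**Proof of Theorem 2, upper bound:** By Lemma 2, it is enough to approximate a line mechanism $u$. Round it as in Lemma 4, with $K$ so large that $\delta\le1/96$. Extend $\gamma_i$ and $\tilde\gamma_i$ by zero on $[1,\infty)$. On $\mathbb R_+^2$ define the convex functions
$$\Gamma=\max\{\gamma_1(y),\gamma_2(x)\},\qquad W=x+y-P+\Gamma,\qquad u=\max\{0,W\}.$$
Define $\tilde\Gamma$ and $\tilde W$ in the same way. Then $|\tilde W-W|\le\delta$.

Let $\eta\in[0,1]$ be independent of the rounding, with $\Pr[\eta\ge r]=\min\{1,6\delta/\sqrt r\}$ for $0<r\le1$. Then $\mathrm E\eta\le12\delta$. Put
$$V=\max\{-2\delta,\tilde W\},\qquad \hat u=2\delta+\max\{V,\ x+y-P+\eta\}.$$
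The function $\hat u$ is the payoff from a menu of size at most $30K+1$. Multiply all its prices by $\lambda=1-48\delta\ge\frac12$. The resulting payoff is $u^\circ(v)=\lambda\hat u(v/\lambda)$. We show that
$$\mathrm E\,R(u^\circ;z,S)\ge R(u;z,S)-112\,\delta,\qquad\forall z,S. \tag{7}$$
By (2), some realization of $u^\circ$ then loses at most $112\delta=O(K^{-2})$, which proves the upper bound.

Fix $(z,S)$. By symmetry, assume that the first coordinate of $z$ is 1. Let
$$T=S-1,\qquad z'=z/\lambda,\qquad w=z'/S,\qquad \langle\varphi\rangle=\frac{\varphi(z')-S\varphi(w)}{T}=\frac{\varphi_z(\lambda)-\varphi_z(\lambda S)}{\lambda T},$$
and write $R(\varphi)$ for $R(\varphi;z,S)$. For convex $\varphi$, a comparison of chords of $\varphi_z$ gives $\langle\varphi\rangle\ge R(\varphi)$. Also, $R(u^\circ)=\lambda\langle\hat u\rangle$ and $R(u)\le2$. So (7) follows once we prove
$$\mathrm E\langle\hat u\rangle\ge R(u)-16\delta. \tag{8}$$

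Let $G=V-(x+y-P)$, which is nonnegative and nonincreasing. Then $\hat u=2\delta+V+(\eta-G)_+$. Since $\langle1\rangle=-1$,
$$\mathrm E\langle\hat u\rangle\ge\mathrm E\langle V\rangle+\frac HT-14\delta,\qquad H:=\mathrm E\big[(\eta-G(z'))_+-(\eta-G(w))_+\big]\ge0. \tag{9}$$
The first coordinate of $z'$ exceeds 1. Hence $V(z')=\tilde A(z')\ge0$, and $\mathrm EV(z')=W(z')=u(z')$.

If $W(w)<-\delta$, then $V(w)\le0=u(w)$. So $\mathrm E\langle V\rangle\ge\langle u\rangle\ge R(u)$, and (8) follows from (9).

From now on, let $W(w)\ge-\delta$. Then $V=\tilde W$ and $G=\tilde\Gamma$ at both $w$ and $z'$. Thus
$$\mathrm E\langle V\rangle=\langle W\rangle-\frac{SX}{T},\qquad X:=\mathrm E\tilde\Gamma(w)-\Gamma(w).$$
Further, $R(W)\ge R(u)$, because $W\le u$ with equality at $z$. By (9), it suffices to show that
$$SX\ \le\ T\big[\langle W\rangle-R(W)\big]+H+2\delta T. \tag{10}$$
All three terms on the right are nonnegative, so we may assume that $X>0$.

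Let $h=\Gamma(w)$ and $e=\delta\max\{\sqrt h,\delta\}$. By (4), $X\le e$. As $X>0$, neither $\tilde\gamma_i$ attains the maximum at $w$ with probability one. This has two consequences. First, $\gamma_1$ and $\gamma_2$ differ by at most $2e$ at $w$. Second, the first coordinate of $w$ is below 1, so $\lambda S>1$ and $T>48\delta$. Consider three cases.

**Case 1:** $T\ge\sqrt h$. Then $e\le\delta T$ and $e\le\delta$. Hence $SX\le e+Te\le2\delta T$.

In the other two cases $48\delta<T<\sqrt h\le1$. Hence $S<2$, $e=\delta\sqrt h\le h/48$, and $SX\le2e$.

**Case 2:** $T<\sqrt h$ and $\Gamma(z')<h/2$. By (4), $\tilde\Gamma(z')\le h/2+e$ and $\tilde\Gamma(w)\ge h-e$. When $\eta\ge h$, the bracket in the definition of $H$ is at least $h/2-2e\ge h/3$. Therefore
$$H\ge\frac h3\cdot\frac{6\delta}{\sqrt h}=2e .$$

**Case 3:** $T<\sqrt h$ and $\Gamma(z')\ge h/2$. As $\lambda<1<\lambda S<S$, the convexity of $W_z$ and of $B_z$ gives
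$$W_z(1)\le W_z(\lambda)-(1-\lambda)\langle W\rangle,\qquad W_z(S)\ge B_z(S)\ge B_z(\lambda S)-(1-\lambda)S\langle B\rangle .$$
Let $d=W_z-B_z\ge0$. Subtract the second inequality from the first, and substitute $\langle B\rangle=\langle W\rangle-[d(\lambda)-d(\lambda S)]/(\lambda T)$. This yields
$$T\big[\langle W\rangle-R(W)\big]\ge\frac{(1-\lambda)S}{\lambda T}\big[d(\lambda)-d(\lambda S)\big]-d(\lambda S).$$
Here $d(\lambda)=\lambda\Gamma(z')\ge h/4$, while $d(\lambda S)\le\lambda S\cdot2e\le4e\le h/12$. The right side is therefore at least
$$\frac{48\delta}{\sqrt h}\cdot\frac h6-4e=4e .$$

Thus (10) holds in every case. $\blacksquare$

**Proof of Theorem 2, lower bound:** For $r\in[0,\frac14]$, let $\xi(r)=\frac12-r^2$. Let $\mu$ be Lebesgue measure on $[0,\frac14]$ plus a unit atom at $\frac14$. Draw $r$ with probability proportional to $(1-\xi)\,d\mu$, and let $\nu$ be the distribution of $z=(1,r/\xi)$ and $S=1/\xi$. For a constant $c_0>0$,
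$$\int R(u;z,S)\,d\nu=c_0L(u),\qquad L(u):=\int\big[\xi\,u(1,r/\xi)-u(\xi,r)\big]\,d\mu(r).$$

Let $b^*(r)=\frac12+r^2$ on $[0,\frac14]$, continued with slope 1, and let $u^*=(x-1+b^*(y))_+$. Note that $u^*(\xi(r),r)=0$. For any mechanism $u$, put $\varphi=u(1,\cdot)-b^*$. The bounds on the slopes of $u$ give
$$u(\xi(r),r)\ge\varphi(r)_+\quad\text{for }r\le\tfrac14,\qquad\qquad\varphi(y)\le\varphi(\tfrac14)\quad\text{for }y\ge\tfrac14 .$$

The map $r\mapsto r/\xi(r)$ increases from $0$ to $4/7$. On $[0,\frac14]$, the image of $\xi\,d\mu$ under this map has density $\rho=\xi^3/(\frac12+r^2)\in[\frac18,\frac14]$. The image puts a mass $a\le5/8$ above $\frac14$. Therefore
$$L(u)-L(u^*)\le\int_0^{1/4}(\rho\varphi-\varphi_+)\,dy+a\,\varphi(\tfrac14)-\varphi(\tfrac14)_+\le-\frac18\int_0^{1/4}|\varphi|\,dy .$$
By Lemma 5, every menu of size $N$ earns at least $c\,(N+1)^{-2}$ less than $u^*$ under $\nu$.

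It remains to smooth $\nu$. On $[0,1]\times[\frac32,3]$, the function $(y,S)\mapsto R(u;(1,y),S)$ is Lipschitz with a constant that does not depend on $u$. Move each point of $\nu$ by at most $t$ to obtain a smooth density with compact support in $(0,1)\times(\frac32,3)$. The revenue of every mechanism changes by $O(t)$. By Lemma 1(ii), the new measure comes from a density that satisfies Condition MM. If $t$ is a small enough multiple of $(N+1)^{-2}$, half of the loss remains. $\blacksquare$

### A.5 Proof of Section 5.2

**Proof of Theorem 3:** The lower bound is Proposition 1.

For the upper bound, let $n(x)=\frac32g(x)+xg'(x)$, so that $m=n(x)g(y)+g(x)n(y)$. If $n$ were negative on a set $Q$ of positive measure, then $m$ would be negative almost everywhere on $Q\times Q$. So $n\ge0$, and $x^{3/2}g(x)$ is nondecreasing. We use two estimates:
$$x(1-x)\,g(x)\le3,\qquad \int_0^1(1-x)\,n(x)\,dx=\int_0^1\frac{1+x}{2}\,g(x)\,dx\le1. \tag{11}$$
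The first holds because $g\ge2^{-3/2}g(x)$ on $[x,\,x+x(1-x)]$. The second is an integration by parts.

Take any mechanism. Subtract its payoff at the origin, average it with its reflection in the diagonal, and apply Lemma 2. None of these steps lowers revenue, and the result is a line mechanism with $b_1=b_2=b\le2$. Let $\varepsilon\le\frac14$, and replace $b$ by $b+\varepsilon$. By (2), this costs at most $\varepsilon$. Call the new mechanism $u$. Now $\varepsilon\le b\le3$.

Put $\tau=\varepsilon^{1/4}$, and let $\Lambda$ be the set of numbers $\varepsilon^2(1+\tau)^j\le3$ with $j\ge0$. Apply Lemma 3 with the following sets, each augmented by $0$ and $1$. The set $\Theta$ is $\Lambda\cap[0,1]$. The set $Y$ contains each $r\in[0,1]$ with $r\in\Lambda$ or $1-r\in\Lambda$, and one solution of $b(r)=\ell$ for each $\ell\in\Lambda$ in the range of $b$. Use the same rounding $\tilde b$ on both edges. The menu has size $O(\varepsilon^{-1/4}\log(1/\varepsilon))$.

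Call a cell *exceptional* if it lies in $[0,\varepsilon^2]$ or in $[1-\varepsilon^2,1]$, or if $b'\le\varepsilon^2$ on it. On such a cell the error is at most $e(y):=\varepsilon^2$. At any point $y$ of any other cell,
$$\theta_1-\theta_0\le\tau\theta_0,\qquad\Delta\le\tau\min\{y,1-y\},\qquad\theta_0\Delta\le\tau\,b(y).$$
So the error there is at most
$$e(y):=\tau^2\min\big\{b(y),\ 2b'(y)\,y(1-y)\big\}.$$
In both cases $e\le b/2$.

For $y\le x$ we have $u=A_+$ and $\tilde u=\tilde A_+$. By (1) and symmetry, the expected loss from rounding is at most
$$2\iint_{y\le x}\big(e(y)-|b(y)-(1-x)|\big)_+\big[n(x)g(y)+g(x)n(y)\big]\,dx\,dy. \tag{12}$$
The integrand vanishes unless $1-x\ge b(y)/2$. We split the integral into three parts.

*Exceptional cells.* The first factor is at most $\varepsilon^2\le2\varepsilon(1-x)\le2\varepsilon(1-y)$. By (11), this part is at most $4\varepsilon$.

*Other cells, the term $g(x)n(y)$.* Fix $y$. By (11), $g(x)\le6/(y\,b(y))$ for the relevant $x$. The first factor integrates over $x$ to at most $e(y)^2\le2\varepsilon\,b(y)\,y(1-y)$. This part is therefore at most $12\varepsilon\int(1-y)\,n(y)\,dy\le12\varepsilon$.

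*Other cells, the term $n(x)g(y)$.* Fix $x$. The relevant $y$ satisfy $|b(y)-(1-x)|\le2\tau^2(1-x)$. By (11), $e(y)g(y)\le6\tau^2b'(y)$. The integral over $y$ is thus at most $24\varepsilon(1-x)$, and this part is at most $24\varepsilon$.

Hence (12) is at most $80\varepsilon$, and some realization loses at most $81\varepsilon$ in all. Rescaling $\varepsilon$ completes the proof. $\blacksquare$
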